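\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\FP}{\mathrm{FP}}
\renewcommand{\Vec}{\mathrm{Vec}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
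\newcommand{\RTHS}{\operatorname{RT\text{-}HS}}
\newcommand{\TVHS}{\operatorname{TV\text{-}HS}}

\title[Quantum invariants of homology spheres]{Solvability and the Complexity of
Quantum Invariants of Homology Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the complexity of the Reshetikhin--Turaev and Turaev--Viro invariants
on integral homology 3-spheres. Fix a pseudo-unitary modular category \(\C\), for
example a unitary one. If \(\C\) is solvable, its invariant of a homology sphere
is an explicit function of the Rokhlin invariant and can be computed in polynomial
time. If \(\C\) is not solvable, the invariant takes infinitely many values on
homology spheres, and evaluating it on them is \(\#\mathrm P\)-hard. Likewise, the
Turaev--Viro invariant of a pseudo-unitary spherical fusion category is constant
on homology spheres if the category is solvable, and \(\#\mathrm P\)-hard on them
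otherwise. Pseudo-unitarity can be replaced by a sign condition whose failure
would produce a fusion category with no pivotal structure. In particular, the
hardness result of Kuperberg and Samperton for simple groups holds, under Turing
reductions, for every non-solvable finite group.
\end{abstract}

\maketitle

\section{Introduction}

A modular category \(\C\) defines a Reshetikhin--Turaev invariant \(Z_\C(M)\) of
closed oriented 3-manifolds, and a spherical fusion category \(\A\) defines a
Turaev--Viro invariant \(|M|_\A\) \cite{Turaev,BK,TV}. Almost all of these
invariants are hard to compute. Sometimes, however, the difficulty is only that of
summing over a large cohomology group, and it disappears when the homology of
\(M\) is small. Which categories have invariants that remain hard when there is no
homology at all?

We study exact evaluation for a fixed category, with values in a fixed number
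field, and we measure hardness by polynomial-time Turing reductions. A
\emph{homology sphere} is a closed oriented 3-manifold with the integral homology
of \(S^3\). Let \(\RTHS(\C)\) be the problem of computing \(Z_\C(M)\) from a
surgery diagram of a homology sphere \(M\). Let \(\TVHS(\A)\) be the problem of
computing \(|M|_\A\) from a triangulation of a homology sphere. We show that both
problems are governed by solvability in the sense of Etingof, Nikshych and Ostrik
\cite{ENO11}.

For unrestricted 3-manifolds, Galindo \cite{Galindo} proved that \(Z_\C\) is
computable in polynomial time if \(\C\) is pointed and is \(\#\mathrm P\)-hard
otherwise, together with the corresponding Turaev--Viro statement. This settled a
conjecture of Bridges and Samperton \cite{BS}. His reduction uses graph manifolds
whose first Betti number grows with the input, and for some categories such growth
is needed: Delaney, Maria and Samperton \cite{DMS} evaluate Tambara--Yamagami
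invariants in polynomial time when the mod \(2\) Betti number is bounded. In the
other direction, Kuperberg and Samperton \cite{KS} proved that counting
homomorphisms from the group of a homology sphere to a fixed non-abelian simple
group is \(\#\mathrm P\)-complete. Hardness for quantum \(\mathfrak{sl}_2\) and
\(SO(3)\) is treated in \cite{Kuperberg,AL}, and homomorphism counting for
arbitrary finitely presented groups in \cite{SW}. Bridges and Samperton
\cite[Section~1.3]{BS} ask for the classification on restricted classes of
manifolds, naming homology spheres as one such class, and point out that the answer
might change. It does change.

Our theorems apply to \emph{regular} modular categories, defined in
Section~\ref{sec:reduced}. Every pseudo-unitary modular category is regular, and
so is each of its Galois conjugates. So is every modular category with no
nontrivial invertible object. We do not treat non-regular categories. Any such
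category would yield a fusion category with no pivotal structure
(Proposition~\ref{prop:regular}).

Write \(D\) for the chosen square root of \(\Dim\C\), write
\(\alpha=\Delta_+/\Delta_-\) for the anomaly, and write
\(\mu(M)\in\mathbb Z/2\) for the Rokhlin invariant.

\begin{theorem}\label{thm:rt}
Let \(\C\) be a regular modular category.
\begin{enumerate}
\item If \(\C\) is solvable, then \(\alpha^4=\pm1\) and
\[
Z_\C(M)=D^{-1}\alpha^{4\mu(M)}
\]
for every homology sphere \(M\). In particular \(\RTHS(\C)\in\FP\).
\item If \(\C\) is not solvable, then \(Z_\C\) takes infinitely many values on
homology spheres, and \(\RTHS(\C)\) is \(\#\mathrm P\)-hard.
\end{enumerate}
\end{theorem}

Combined with \cite{Galindo}, this divides regular modular categories into three
classes. Pointed categories are easy on all 3-manifolds. The other solvable
categories are hard in general but easy on homology spheres. Non-solvable
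categories are hard already on homology spheres, so no bound on homology makes them
tractable unless \(\#\mathrm P\subseteq\FP\).

\begin{theorem}\label{thm:tv}
Let \(\A\) be a spherical fusion category whose center is regular, for example a
pseudo-unitary one.
\begin{enumerate}
\item If \(\A\) is solvable, then \(|M|_\A=1/\Dim\A\) for every homology sphere.
\item If \(\A\) is not solvable, then \(|M|_\A\) takes infinitely many values on
homology spheres, and \(\TVHS(\A)\) is \(\#\mathrm P\)-hard.
\end{enumerate}
\end{theorem}

Both theorems contain a topological characterization of solvability that involves
no complexity assumption: the category is solvable exactly when its invariant
takes finitely many values on homology spheres.

The geometric input is splicing. Replacing the tubular neighborhoods of the
components of a link in \(S^3\) by homology solid tori gives a homology sphere.
Each homology solid torus acts as a color, that is, as an element of the Verlinde
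algebra. By interpolation, an oracle for \(\RTHS(\C)\) evaluates links with any
color in the Zariski closure \(\X\) of the cone over these elements. After some
reductions that do not affect homology spheres, we prove that \(\X\) contains the
Kirby color of a large fusion subcategory. Thus homology solid tori can simulate
arbitrary surgeries.

The main computation takes place in large genus \(n\). Let \(s\) be the monodromy
of a connected sum of \(n\) trefoils. The mapping tori of all elements in the
Torelli coset of \(s\) are homology solid tori. We undo the action of \(s\) by a
linear combination of Torelli elements, up to an error of exponentially small rank.
The idea is that bounding pair maps measure the ratios \(\theta_{x_j}/\theta_{x_1}\)
of the twists along a chain of homologous curves. The colors \(x_j\) form a Markov
chain, and the mean of \(\theta\) is a nonzero Gauss sum. By the law of large
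numbers, the ratios determine \(\theta_{x_1}\) itself with high probability. Taking
traces puts the regular element of the subcategory in the linear span of the
available colors. The same argument applies to every Deligne power of the category,
and this improves the linear span to the Zariski closure. No unitary structure and
no density theorem is used.

Several ingredients come from earlier work. The graph weights
\(S_{xy}/(d_xd_y)\), and the application of the Cai--Govorov theorem to them, are
due to Galindo \cite{Galindo}; Section~\ref{sec:graph} adapts his argument to
subcategories. Interpolation as a reduction technique goes back to Valiant
\cite{Valiant}. For simple groups, the Torelli group is compared with the full
mapping class group in \cite{KS}, by different methods that build on \cite{DT}.
The decompositions by cohomology classes and spin structures that we use are of the
kind developed in \cite{KM,BHMV,Sawin,BBC}.

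Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:reduced} introduces
reduced categories and settles the solvable case. Section~\ref{sec:tori} treats
splicing and interpolation, and Section~\ref{sec:torelli} contains the Torelli
computation. Section~\ref{sec:graph} encodes graph partition functions by links.
Sections~\ref{sec:rt} and~\ref{sec:tv} finish the proofs of the two theorems.

\section{Modular categories and quantum invariants}\label{sec:prelim}

\subsection{Modular data}

Categories are over \(\mathbb C\). Each is defined over a number field
\cite{ENO05}, and we fix a number field \(k_0\) containing the constants of all
categories under discussion. For the facts in this subsection see
\cite{EGNO,BK,Muger}.

Let \(\C\) be modular, with \(I=\Irr\C\). The dimensions \(d_x\) are real and
nonzero. The twists \(\theta_x\) and the anomaly \(\alpha=\Delta_+/\Delta_-\) are
roots of unity, where \(\Delta_\pm=\sum_xd_x^2\theta_x^{\pm1}\). The unnormalized
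\(S\)-matrix is symmetric and satisfies \(S_{x^*y}=\overline{S_{xy}}\) and
\(S\overline S=\Dim\C\cdot\mathrm{id}\).

Let \(\K=K_0(\C)\otimes\mathbb C\), and write \([y:x]\) for the coefficient of
\(x\in I\) in \(y\in\K\). The characters of \(\K\) are
\[
\chi_z(x)=S_{xz}/d_z,\qquad z\in I,
\]
and they identify \(\K\) with the algebra \(\mathbb C^I\). A positive meridian
colored \(y\) around a strand colored \(z\) acts by the scalar \(\chi_z(y)\). There
is a self-dual \(o\in I\) with \(\chi_o=\FPdim\). The modular relation between
\(S\) and \(\theta\) gives
\(\sum_x\theta_xS_{xo}^2=\Delta_+\theta_o^{-2}S_{oo}\). Since
\(S_{xo}=d_o\FPdim(x)\), it follows that
\begin{equation}\label{eq:gauss}
\sum_{x\in I}\FPdim(x)^2\,\theta_x\neq0 .
\end{equation}

For a fusion subcategory \(\E\), let \(\E'\) be its centralizer and let
\(\Omega_\E=\sum_{x\in\Irr\E}d_xx\) be its Kirby color. Then \(\E''=\E\), and
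\begin{equation}\label{eq:kill}
\chi_z(\Omega_\E)=
\begin{cases}\Dim\E,&z\in\E',\\0,&z\notin\E'.\end{cases}
\end{equation}

\subsection{Invertible objects and solvability}

Let \(G\) be the group of invertible objects of \(\C\), and let \(\C_\pt\) be the
subcategory they generate. For \(g\in G\) and \(x\in I\), let \(q(g)\) be the
scalar of the braiding on \(g\otimes g\), and \(b(g,x)\) that of the double
braiding on \(g\otimes x\). Then \(d_g=\pm1\) and
\[
\theta_g=q(g)d_g,\qquad
\theta_{gx}=\theta_g\theta_xb(g,x),\qquad
S_{gx,y}=d_gb(g,y)S_{xy}.
\]
The adjoint subcategory \(\C_\ad\) is generated by
\[
\Lambda=\sum_{x\in I}xx^*.
\]
By \cite[Section~6]{GN}, \(\C_\ad=(\C_\pt)'\), and the components of the universal
grading are the fibers of the surjection \(I\to\widehat G\),
\(x\mapsto b(\,\cdot\,,x)\). Any two pivotal structures agree on \(\C_\ad\).

A fusion category is \emph{pseudo-unitary} if its global dimension equals its
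Frobenius--Perron dimension. It then has a spherical structure with \(d=\FPdim\)
\cite[Proposition~8.23]{ENO05}, so \(d=\FPdim\) on the adjoint subcategory for
every spherical structure.

A fusion category is \emph{solvable} if it is Morita equivalent to an iterated
extension of \(\Vec\) by cyclic groups. By \cite[Proposition~4.5]{ENO11},
solvability is preserved by Deligne products, centers, subcategories and quotients,
and by extensions and equivariantizations by solvable groups. Moreover
\(\Rep H\) and \(\Vec_H^\omega\) are solvable exactly when the group \(H\) is.
Solvable categories have integer Frobenius--Perron dimension, so they are
pseudo-unitary \cite[Proposition~8.24]{ENO05}.

An \emph{Ising category} is a non-pointed fusion category of Frobenius--Perron
dimension \(4\). We use the following consequence of Natale's theorem on cores
\cite[Theorem~1.1]{Natale}.

\begin{theorem}[Natale]\label{thm:natale}
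A solvable braided fusion category with no nontrivial Tannakian subcategory is
pointed, or is the Deligne product of a pointed category and an Ising category.
\end{theorem}

\subsection{Evaluation problems}

Let \(L\subset S^3\) be an oriented framed link with \(m\) components. Its
evaluation \(\langle L(y_1,\dots,y_m)\rangle\) is multilinear in the colors
\(y_i\in\K\). We write \(\langle L(y)\rangle\) when all the colors equal \(y\).
Surgery on \(L\) gives a homology sphere \(M\) exactly when the linking matrix is
unimodular. If that matrix has \(b_+\) positive and \(b_-\) negative eigenvalues,
we put
\begin{equation}\label{eq:tau}
\tau_\C(M)=D\,Z_\C(M)=\Delta_+^{-b_+}\Delta_-^{-b_-}\langle L(\Omega_\C)\rangle .
\end{equation}
This invariant is multiplicative under connected sums and Deligne products.
Framings are written in unary. The numbers \(b_\pm\) are computable in polynomial
time, so \(\RTHS(\C)\) is equivalent to computing \(\langle L(\Omega_\C)\rangle\)
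for links with unimodular linking matrix.

For a symmetric matrix \(A\) and a simple graph \(\Gamma\), put
\[
Z_A(\Gamma)=\sum_{\sigma}\ \prod_{\{u,v\}\in E(\Gamma)}A(\sigma(u),\sigma(v)),
\]
where \(\sigma\) runs over the maps from \(V(\Gamma)\) to the index set of \(A\).

\begin{theorem}[Cai--Govorov]\label{thm:cg}
Let \(A\) be a symmetric matrix over \(k_0\). Suppose that one row of \(A\)
consists of ones and that some entry of \(A\) is not a root of unity. Then
computing \(Z_A\) on simple graphs is \(\#\mathrm P\)-hard.
\end{theorem}

Indeed, hardness holds unless some entrywise power of \(A\) is block-rank-one; see
\cite{CG}, or the statement in \cite[Section~3.3]{Galindo}. A block-rank-one matrix
with a row and a column of ones has all entries equal to one.

\section{Reduced categories and the solvable case}\label{sec:reduced}

\subsection{Elementary reductions}

An \emph{elementary reduction} replaces \(\C\) by a smaller modular category
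\(\C_1\) in one of two ways.
\begin{enumerate}
\item[(R1)] Let \(\mathcal P\neq\Vec\) be a pointed modular subcategory. Then
\(\C\simeq\mathcal P\boxtimes\mathcal P'\) \cite{Muger}, and we take
\(\C_1=\mathcal P'\).
\item[(R2)] Let \(1\neq h\in G\) satisfy \(q(h)=d_h=1\). The cyclic group \(H\)
generated by \(h\) spans a Tannakian subcategory \(\mathcal H\) with trivial twists.
We take for \(\C_1\) the modularization of \(\mathcal H'\) \cite{Bruguieres}.
\end{enumerate}
We call \(\C\) \emph{reduced} if neither step is possible. Each step lowers the
Frobenius--Perron dimension by a factor of at least \(2\), so every sequence of
reductions terminates. We call \(\C\) \emph{regular} if some sequence of reductions
ends in a reduced category all of whose invertible objects have dimension \(1\).

\begin{lemma}\label{lem:invariance}
An elementary reduction preserves the function \(\tau\) on homology spheres, the
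number \(\alpha^4\), and the ratio \(\Dim/\FPdim\). Moreover \(\C\) is solvable if
and only if \(\C_1\) is.
\end{lemma}

\begin{proof}
Consider (R1). Every homology sphere has a surgery presentation whose linking
matrix is diagonal with entries \(\pm1\). Link evaluations in \(\mathcal P\) depend
only on the linking matrix, so \(\tau_{\mathcal P}=1\). The Gauss sum of a
non-degenerate quadratic form is a positive number times an eighth root of unity,
so \(\alpha_{\mathcal P}^4=1\). Finally, \(\mathcal P\) is pseudo-unitary and
solvable.

Consider (R2), and let \(L\) have \(m\) components and unimodular linking matrix
\(B\). Color it by \(x_1,\dots,x_m\in I\). Replacing each \(x_i\) by \(h_ix_i\),
with \(h_i\in H\), adds a parallel \(h_i\)-colored copy of each component.
Unlinking these copies multiplies the evaluation by
\(\prod_{i,j}b(h_i,x_j)^{B_{ij}}\), and the weights \(d_{x_i}\) do not change.
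Averaging over \(H^m\) removes all colorings except those for which
\(\prod_jb(\,\cdot\,,x_j)^{B_{ij}}\) is trivial on \(H\) for every \(i\). Since
\(B\) is unimodular, these are the colorings with all \(x_j\in\mathcal H'\). Hence
\(\langle L(\Omega_\C)\rangle=\langle L(\Omega_{\mathcal H'})\rangle\).

The modularization functor \(\mathcal H'\to\C_1\) is a ribbon functor, and its
adjoint multiplies dimensions by \(|H|\). It therefore sends
\(\Omega_{\mathcal H'}\) to \(|H|\Omega_{\C_1}\), and
\[
\langle L(\Omega_\C)\rangle=|H|^m\langle L(\Omega_{\C_1})\rangle .
\]
In particular \(\Delta_\pm(\C)=|H|\Delta_\pm(\C_1)\). So \(\tau\) and \(\alpha\)
are unchanged. Both \(\Dim\) and \(\FPdim\) are divided by \(|H|^2\). Finally,
\(\C\) is an equivariantization of an extension of \(\C_1\), both by cyclic groups
\cite[Section~4]{DGNO}. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:structure}
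If \(\C\) is reduced, then \(G\) is an elementary abelian \(2\)-group and
\(\C_\pt\subset\C_\ad\). If moreover \(d_g=1\) for all \(g\in G\), then either
\(G=\{1\}\), or \(G=\{1,f\}\) with \(q(f)=\theta_f=-1\).
\end{lemma}

\begin{proof}
Let \(G_0\) be the radical of \(b\) on \(G\). The map
\((q,d)\colon G_0\to\{\pm1\}^2\) is a homomorphism, and it is injective because
(R2) is impossible. If \(g^2\in G_0\), then \(d_{g^2}=1\) and
\(q(g^2)=q(g)^4=b(g,g^2)=1\), so \(g^2=1\). Thus \(G_0\) embeds in \(G/G^2\), and
so it has a complement in \(G\). The form \(b\) is non-degenerate on that
complement, which must be trivial because (R1) is impossible. Hence \(G=G_0\) and
\(\C_\pt\subset(\C_\pt)'=\C_\ad\). If \(d=1\) on \(G\), then \(q\) alone is
injective.
\end{proof}

\begin{proposition}\label{prop:regular}
Pseudo-unitary modular categories and their Galois conjugates are regular. If a
non-regular modular category exists, then some fusion category has no pivotal
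structure.
\end{proposition}

\begin{proof}
Reductions preserve pseudo-unitarity. In a reduced pseudo-unitary category we have
\(d=\FPdim\) on \(\C_\ad\supset\C_\pt\), so all invertible objects have dimension
\(1\). The definition of regularity is invariant under Galois conjugation.

Now let \(\C\) be reduced, with \(d_g=-1\) for some \(g\in G\). If \(q(g)=1\), put
\(\B=\C\) and \(h=g\). If \(q(g)=-1\), let \(\B\) be the product of \(\C\) with a
modular Ising category, and let \(h\) be the product of \(g\) with the fermion. In
both cases \(h\in\B_\ad\), \(h^2=1\), \(q(h)=1\) and \(d_h=-1\). Let
\(F\colon\B\to\B_h\) be the de-equivariantization by \(h\). It is a faithful tensor
functor to a fusion category, with \(F(h)\cong1\) and
\[
\Hom(Fx,Fy)=\Hom(x,y)\oplus\Hom(x,hy).
\]
Since \(d_{hx}=-d_x\), no simple object is fixed by \(h\). So \(F\) is bijective on
\(\Hom(x,x^{**})\) for simple \(x\). A pivotal structure on \(\B_h\) would therefore
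lift to a natural isomorphism \(x\to x^{**}\) on \(\B\), which is monoidal because
\(F\) is faithful. In this pivotal structure \(h\) has dimension \(1\). That is
impossible, since all pivotal structures agree on \(\B_\ad\).
\end{proof}

\subsection{Solvable categories}

\begin{lemma}\label{lem:solvable}
Let \(\C\) be reduced, with \(d=1\) on \(G\). The following are equivalent:
\(\C\) is solvable; \(\C_\ad\) is pointed; \(\C\) is \(\Vec\) or an Ising category.
\end{lemma}

\begin{proof}
Suppose that \(\C\) is solvable. A nontrivial Tannakian subcategory would be
\(\Rep H\) with \(H\) solvable. It would contain an invertible object \(h\neq1\)
with \(q(h)=1\), contrary to Lemma~\ref{lem:structure}. By
Theorem~\ref{thm:natale}, \(\C_\ad\) is pointed.

If \(\C_\ad\) is pointed, then \(\C_\ad=\C_\pt\) and
\(\FPdim\C=|G|^2\in\{1,4\}\). So \(\C\) is \(\Vec\) or an Ising category. Both of
these are solvable.
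\end{proof}

\begin{theorem}\label{thm:easy}
If \(\C\) is a solvable modular category, then \(\alpha^4=\pm1\) and
\(\tau_\C(M)=\alpha^{4\mu(M)}\) for every homology sphere \(M\). Moreover
\(\RTHS(\C)\in\FP\).
\end{theorem}

\begin{proof}
The category is pseudo-unitary, hence regular. By Lemmas~\ref{lem:invariance}
and~\ref{lem:solvable}, we may assume that it is an Ising category, with simple
objects \(1,f,\sigma\). Then \(\theta_\sigma\) is a primitive sixteenth root of
unity and \(\alpha=\theta_\sigma^2\), so \(\alpha^4=-1\).

Kirby and Melvin \cite[Section~7]{KM} proved that \(\tau(M)=(-1)^{\mu(M)}\) for
\(SU(2)\) at level two. The eight braided Ising categories are Galois conjugate,
and each has two spherical structures \cite[Appendix~B]{DGNO}. It remains to compare
these two structures. Choose an \(m\)-component presentation with diagonal linking
matrix and framings \(\pm1\). On each component the colors \(1\) and \(f\) cancel,
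because \(\theta_f=-1\). So only the coloring by \(\sigma\) contributes. Changing the
spherical structure does not affect the evaluation of this colored link, since all
framings are odd. It multiplies both the weight \(d_\sigma^m\) and the normalization
in \eqref{eq:tau} by \((-1)^m\). Hence \(\tau\) is unchanged.

Finally, for any surgery presentation, \(\mu(M)\) is determined by the signature of
the linking matrix and by the self-intersection and Arf invariant of the
characteristic sublink \cite[Appendix~C]{KM}. These are computed in polynomial time
from the linking matrix and a Seifert matrix.
\end{proof}

\section{Homology solid tori and interpolation}\label{sec:tori}

\subsection{Patterns and their colors}

Let \(V=D^2\times S^1\). A \emph{pattern} is a framed link \(P\subset V\) such that
surgery on \(P\) yields a manifold with the integral homology of \(S^1\) in which
\(\partial D^2\) is null-homologous. By the relative Lickorish--Wallace theorem,
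every such manifold with parametrized boundary comes from a pattern.

Color all components of \(P\) by \(\Omega_\C\). The result is an element \(y(P)\) of
the skein module of \(V\). We identify this module with \(\K\), by letting
\(x\in I\) stand for the core colored \(x\). Up to a nonzero scalar, \(y(P)\) is the
Reshetikhin--Turaev vector of the surgered solid torus. Its coordinates
\(\chi_z(y(P))\) lie in \(k_0\). Put
\[
\M=\{y(P):P\text{ a pattern}\},\qquad U(\C)=\operatorname{span}\M .
\]

Inserting patterns \(P_i\) into the tubular neighborhoods of the components of an
oriented framed link \(L\) gives a satellite link \(L[P_1,\dots,P_m]\). If
\(L\subset S^3\), the Mayer--Vietoris sequence shows that surgery on the satellite
is a homology sphere, and
\begin{equation}\label{eq:satellite}
\langle L[P_1,\dots,P_m](\Omega_\C)\rangle
=\langle L(y(P_1),\dots,y(P_m))\rangle .
\end{equation}
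If \(L\subset V\), the satellite is again a pattern. Taking for \(L\) two parallel
cores shows that \(\M\) is closed under multiplication. It contains \(1\), the color
of the empty pattern. Taking the core together with a meridian shows that \(\M\) is
closed under the bilinear operation
\[
w*y=\sum_{x\in I}[w:x]\,\chi_x(y)\,x .
\]

Let \(\X\subset\K\) be the common zero set of all homogeneous polynomials that
vanish on \(\M\). It is a cone containing \(\M\).

\begin{lemma}\label{lem:powers}
The cone \(\X\) is closed under \(*\). If
\(w^{\otimes k}\in U(\C^{\boxtimes k})\) for all \(k\geq1\), then \(w\in\X\).
\end{lemma}

\begin{proof}
Let \(Q\) be homogeneous of degree \(k\) and vanish on \(\M\). The polynomial
\(Q(w*y)\) is homogeneous in each variable and vanishes on \(\M\times\M\). Hence it
vanishes on \(\X\times\M\), and then on \(\X\times\X\).

For the second claim, note that the color of a pattern \(P\) in
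\(\C^{\boxtimes k}\) is \(y(P)^{\otimes k}\). Write
\(Q(y)=\varphi(y^{\otimes k})\) with \(\varphi\) linear. Then \(\varphi\) vanishes
on \(U(\C^{\boxtimes k})\), so \(Q(w)=0\).
\end{proof}

\subsection{Effective interpolation}

For \(a\in\mathbb N^I\), write \(y^a=\prod_z\chi_z(y)^{a_z}\).

\begin{lemma}\label{lem:finite}
There are \(y_1,\dots,y_r\in\M\) such that every identity \(y^a=y^{a'}\) satisfied
by \(y_1,\dots,y_r\) holds on all of \(\M\).
\end{lemma}

\begin{proof}
Partition \(\M\) according to the set \(J=\{z:\chi_z(y)\neq0\}\), and treat each of
the finitely many parts separately. If \(a\) or \(a'\) is not supported in \(J\),
the identity holds for all elements of the part or for none. Otherwise it holds for
\(y\) exactly when \(a-a'\) lies in the kernel \(N_y\) of the homomorphism
\(\mathbb Z^J\to k_0^\times\) defined by \(y\).

Let \(n_0\) be the number of roots of unity in \(k_0\). If \(N\) is any intersection
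of the groups \(N_y\), then \(n_0\) annihilates the torsion of \(\mathbb Z^J/N\).
Choose a finite intersection \(N\) of least rank, with saturation \(\overline N\).
Every smaller finite intersection contains \(n_0\overline N\), which has finite
index in \(N\). So there is a minimal finite intersection, and it equals the
intersection of all the \(N_y\).
\end{proof}

\begin{proposition}\label{prop:interpolation}
Let \(w\in\X\) have coordinates in \(k_0\). The problem of computing
\(\langle L(w)\rangle\), for an arbitrary oriented framed link \(L\subset S^3\),
reduces in polynomial time to \(\RTHS(\C)\).
\end{proposition}

\begin{proof}
Fix patterns whose colors are the elements \(y_1,\dots,y_r\) of
Lemma~\ref{lem:finite}. Let \(L\) have \(m\) components, and let \(\mathcal N\) be
the set of exponent vectors of total degree \(m\). Then
\(|\mathcal N|\leq(m+1)^{|I|}\). Put
\(\nu(y)=(y^a)_{a\in\mathcal N}\in\mathbb C^{\mathcal N}\). The map \(\nu\) is
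multiplicative, and \(\langle L(y)\rangle\) is a linear function of \(\nu(y)\).

The unital algebra generated by \(\nu(y_1),\dots,\nu(y_r)\) consists of all
functions on \(\mathcal N\) that agree at \(a\) and \(a'\) whenever
\(y_i^a=y_i^{a'}\) for all \(i\). For such a pair, the homogeneous polynomial
\(y^a-y^{a'}\) vanishes on \(\M\), hence at \(w\). So \(\nu(w)\) lies in this
algebra. Each generator satisfies a polynomial equation of degree at most
\(|\mathcal N|\). Therefore
\[
\nu(w)=\sum_{0\leq e_1,\dots,e_r<|\mathcal N|}
c_e\,\nu(y_1^{e_1}\cdots y_r^{e_r})
\]
for some \(c_e\in k_0\). Since \(r\) and \(|I|\) are fixed, this linear system has
polynomial size and entries of polynomial length, and we solve it in polynomial
time. Then
\[
\langle L(w)\rangle=\sum_ec_e\,\langle L(y_1^{e_1}\cdots y_r^{e_r})\rangle .
\]
Each \(y_1^{e_1}\cdots y_r^{e_r}\) is the color of a pattern made of polynomially
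many parallel copies of the fixed patterns. By \eqref{eq:satellite}, each term is
obtained from one oracle call on a diagram of polynomial size.
\end{proof}

\section{Mapping tori and the Torelli group}\label{sec:torelli}

Throughout this section \(\C\) is reduced and \(d=1\) on \(G\). Our aim is the
following theorem.

\begin{theorem}\label{thm:kirby}
There is a fusion subcategory \(\E\subset\C_\ad\) such that \(\Omega_\E\in\X\) and
every simple object of \(\C_\ad\) has the form \(gx\), with \(g\in G\) and
\(x\in\Irr\E\).
\end{theorem}

\subsection{State spaces}\label{subsec:states}

This subsection applies to any modular category. Let \(\Sigma_n\) be the oriented
surface of genus \(n\) with one boundary component. Let \(\V_n(z)\) be its state
space with boundary color \(z\), which has dimension \([\Lambda^n:z]\). Put
\(\V_n=\bigoplus_z\V_n(z)\). For an operator \(u\) preserving the summands, put
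\[
\Tr u=\sum_{z\in I}\operatorname{tr}\bigl(u|_{\V_n(z)}\bigr)\,z\in\K .
\]
We use the following standard properties of the Reshetikhin--Turaev theory
\cite[Chapters~IV--V]{Turaev}, \cite[Chapters~4--5]{BK}.
\begin{enumerate}
\item[(T1)] The mapping class group acts projectively on \(\V_n\), by operators
\(\rho(\phi)\) that preserve the summands. Up to a nonzero scalar,
\(\Tr\rho(\phi)\) is the vector of the mapping torus of \(\phi\), where
\(\partial\Sigma_n\) is identified with \(\partial D^2\).
\item[(T2)] Disjoint oriented simple closed curves decompose \(\V_n\) according to
their colors. Each summand is the tensor product of the state spaces of the
complementary pieces.
\item[(T3)] The Dehn twist \(\delta_c\) acts by a scalar multiple of the operator
\(t_c\) that equals \(\theta_x\) on the summand where \(c\) has color \(x\).
\end{enumerate}

Choose disjoint one-holed tori \(T_1,\dots,T_n\subset\Sigma_n\), and curves
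\(a_i,b_i\subset T_i\) meeting once. Put \(s=\prod_i\delta_{a_i}\delta_{b_i}\). On
each \(H_1(T_i)\), the map \(s_*\) has characteristic polynomial \(X^2-X+1\). Thus
\(s_*^6=1\) and \(\det(s_*-1)=1\).

For \(r\in\mathbb Z/6\), let \(\T_r\) be the span of the operators \(\rho(\phi)\)
with \(\phi_*=s_*^r\) on \(H_1(\Sigma_n;\mathbb Z)\). Then
\(\T_r\T_{r'}\subset\T_{r+r'}\), and \(\T_0\) is the algebra spanned by the Torelli
group. If \(\phi_*=s_*\), the mapping torus of \(\phi\) has first homology
\(\mathbb Z\oplus\operatorname{coker}(s_*-1)=\mathbb Z\), and \(\partial\Sigma_n\)
bounds in it. So it comes from a pattern, and (T1) gives
\begin{equation}\label{eq:traces}
\Tr\T_1\subset U(\C).
\end{equation}

\subsection{The invariant spin sector}

When \(G=\{1,f\}\), the state space splits according to spin structures, and only
one summand contributes to \eqref{eq:traces}. The next lemma records what we need
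about it.

\begin{lemma}\label{lem:sector}
There are a component \(I^\natural\) of the universal grading and an idempotent
\(\Pi\) on \(\V_1\), preserving the summands \(\V_1(z)\), with the following
properties. Let \(\Pi_i\) be the copy of \(\Pi\) acting on \(T_i\), let
\(\V_n^\natural\) be the image of \(\Pi_1\cdots\Pi_n\), and put \(\ell=\Tr\Pi\) and
\(e=\sum_{g\in G}g\).
\begin{enumerate}
\item[(a)] The algebra \(\T_0\) and the operators \(t_{a_i},t_{b_i}\) preserve
\(\V_n^\natural\), and \(\Tr u=\Tr(u|_{\V_n^\natural})\) for \(u\in\T_1\).
\item[(b)] On \(\V_n^\natural\), the curves \(a_i\) and \(b_i\) have colors in
\(I^\natural\).
\item[(c)] The element \(\ell\) is self-dual, and \(e\ell=|G|^{-2}e\Lambda\).
\item[(d)] The twist is constant on each \(G\)-orbit in \(I^\natural\), and
\(\sum_{x\in I^\natural}\FPdim(x)^2\theta_x\neq0\).
\end{enumerate}
The same statements hold for \(\C^{\boxtimes k}\), with \(G^k\),
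\((I^\natural)^k\), \(\Pi^{\otimes k}\) and \(\ell^{\otimes k}\).
\end{lemma}

\begin{proof}
If \(G=\{1\}\), take \(I^\natural=I\) and \(\Pi=1\), and use \eqref{eq:gauss}.
Suppose that \(G=\{1,f\}\), and put \(I^\natural=\{x:b(f,x)=-1\}\).

For an embedded oriented multicurve \(c\), let \(W_c\) be the operator that inserts
an \(f\)-colored copy of \(c\), with the surface framing, into
\(\Sigma_n\times[0,1]\). Then \(\rho(\phi)W_c\rho(\phi)^{-1}=W_{\phi(c)}\). If \(c\)
is connected, \(W_c\) acts by \(b(f,x)=\pm1\) where \(c\) has color \(x\), so it
does not depend on the orientation of \(c\). Since \(f\) is invertible and
\(d_f=1\), oriented band moves and the removal of trivial circles do not change
\(W_c\). Hence \(W_c\) depends only on the homology class of \(c\), and it commutes
with \(\T_0\). Since \(q(f)=-1\), a crossing of either sign equals minus its oriented
resolution. Hence the operators \(W_c\) commute with each other, and for curves
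\(a,b\) meeting once,
\begin{equation}\label{eq:spin}
W_{\delta_a(b)}=W_{\delta_b(a)}=-W_aW_b .
\end{equation}
Put \(\Pi=\tfrac14(1-W_{a_1})(1-W_{b_1})\) on \(\V_1\). Then (b) is clear.

Decompose \(\V_n\) into joint eigenspaces of the \(W_{a_i}\) and \(W_{b_i}\). The
algebra \(\T_0\) preserves each of them. By \eqref{eq:spin}, the twists about
\(a_i\) and \(b_i\) change the \(i\)-th pair of eigenvalues
\((\varepsilon,\varepsilon')\) to \((\varepsilon,-\varepsilon\varepsilon')\) and to
\((-\varepsilon\varepsilon',\varepsilon')\), respectively. Both fix \((-1,-1)\).
Their composite sends \((\varepsilon,\varepsilon')\) to
\((-\varepsilon\varepsilon',\varepsilon)\) and fixes no other pair. So the operators
\(\rho(\phi)\) with \(\phi_*=s_*\) permute the joint eigenspaces, and fix only the
label of \(\V_n^\natural\). This proves (a).

On \(\V_1\), property (T2) gives \(\Tr W_{a_1}=\Lambda_f\), where
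\(\Lambda_f=\sum_xb(f,x)\,xx^*\). By conjugation, every nonseparating curve gives the
same trace. Now \eqref{eq:spin} yields \(\ell=\tfrac14(\Lambda-3\Lambda_f)\), which
is self-dual. For (c) it remains to show that \((1+f)\Lambda_f=0\). If
\(z\in I^\natural\), then \(\chi_z(1+f)=0\). If \(z\notin I^\natural\), then
\(\theta_{fz}=-\theta_z\), so \(fz\neq z\) and
\[
d_z^2\,\chi_z(\Lambda_f)=\sum_xS_{x,fz}\overline{S_{xz}}=0 .
\]

We have \(\theta_{fx}=\theta_x\) on \(I^\natural\) and \(\theta_{fx}=-\theta_x\) off
\(I^\natural\). So the terms of \eqref{eq:gauss} outside \(I^\natural\) cancel, and
(d) follows. Finally, the state spaces and mapping class operators of
\(\C^{\boxtimes k}\) are the \(k\)-th tensor powers of those of \(\C\), and each of
(a)--(d) passes to tensor powers.
\end{proof}

The element \(\ell\) has nonnegative integer coefficients, bounded by those of
\(\Lambda\). By (T2), \(\Tr(\Pi_1\cdots\Pi_n)=\ell^n\). By (c),
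\[
\lambda:=\FPdim(\ell)=|G|^{-2}\FPdim(\Lambda)>0 .
\]

\subsection{Recovering a Dehn twist from bounding pairs}

The next two statements use only Subsection~\ref{subsec:states} and properties
(a)--(d). They therefore hold for every \(\C^{\boxtimes k}\), with constants
depending on \(k\).

\begin{lemma}\label{lem:decode}
There are constants \(K,\kappa>0\) with the following property. For every
\(n\geq2\) and every \(c\in\{a_1,b_1,\dots,a_n,b_n\}\), there is \(F_c\in\T_0\) such
that
\[
\rank\bigl((t_cF_c-1)|_{\V_n^\natural}\bigr)\leq K\lambda^ne^{-\kappa n}.
\]
\end{lemma}

\begin{proof}
Suppose that \(c\subset T_i\). Choose disjoint homologous curves
\(c=c_1,c_2,\dots,c_n\), avoiding the \(T_p\) with \(p\neq i\), as follows. For
\(j\geq2\), the curves \(c_{j-1}\) and \(c_j\) cobound a genus-one surface containing
one of these \(T_p\). The curves \(c_n\), \(c_1\) and \(\partial\Sigma_n\) cobound a
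pair of pants. The operators
\[
r_j=t_{c_j}t_{c_1}^{-1}
\]
commute, and they belong to \(\T_0\) because the curves are homologous.

\emph{Dimensions.} Let \(\mathcal W\) be the subspace on which \(\Pi_p=1\) for all
\(p\neq i\) and \(c_1\) has color in \(I^\natural\). It contains \(\V_n^\natural\) by
(b). Decompose it according to the colors \(x_1,\dots,x_n\) of the curves. By (T2),
\[
\dim\mathcal W(x_1,\dots,x_n)\leq K_1\prod_{j=2}^n[\ell x_{j-1}:x_j],
\]
where \(K_1\) bounds the contribution of the pair of pants. All the \(x_j\) lie in
\(I^\natural\), since \(\ell\) is supported on \(\C_\ad\). The numbers
\[
p_\ell(x,y)=\frac{[\ell x:y]\FPdim(y)}{\FPdim(\ell)\FPdim(x)}
\]
are the transition probabilities of a Markov chain on \(I^\natural\). The factors
\(\FPdim(x_j)\) telescope, and we obtain
\begin{equation}\label{eq:markov}
\dim\mathcal W(x_1,\dots,x_n)\leq K_2\,\lambda^n\prod_{j=2}^np_\ell(x_{j-1},x_j).
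\end{equation}

\emph{Concentration.} Define \(p_\Lambda\) in the same way, with \(\Lambda\) in place
of \(\ell\). The probability that \(p_\ell\) moves \(x\) into the orbit \(Gy\) is
\[
\frac{|Gy|}{|G|}\cdot\frac{[e\ell x:y]\FPdim(y)}{\FPdim(\ell)\FPdim(x)} .
\]
It depends only on the orbits of \(x\) and \(y\), and by (c) it is the same for
\(p_\Lambda\). So the two chains induce the same chain on \(G\)-orbits. By (d), they
give the same law to the sequence \(\theta_{x_1},\dots,\theta_{x_n}\).

The chain \(p_\Lambda\) is irreducible, because \(\Lambda\) generates \(\C_\ad\) and
\(I^\natural\) is a component of the universal grading. It is reversible with
stationary weights proportional to \(\FPdim(x)^2\). By (d), the stationary mean
\(\gamma\) of \(\theta\) is nonzero.

Fix \(N\geq2\) with \(\theta_x^N=1\) for all \(x\). Call a sequence \emph{bad} if
\[
\Bigl|\frac1{n\gamma}\sum_{j=1}^n\theta_{x_j}-1\Bigr|\geq\frac1N .
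\]
For an irreducible finite Markov chain and any initial state, the probability of a
fixed deviation of an empirical average from its stationary mean decays
exponentially in \(n\) \cite[Section~3.1]{DZ}. By \eqref{eq:markov}, the summands of
\(\mathcal W\) with bad color sequences have total dimension at most
\(K\lambda^ne^{-\kappa n}\).

\emph{Decoding.} For \(N\)-th roots of unity \(\zeta_1,\dots,\zeta_n\), let
\(F(\zeta_1,\dots,\zeta_n)\) be an \(N\)-th root of unity nearest to
\((n\gamma)^{-1}\sum_j\zeta_j\). This function on a finite set is the restriction of
a polynomial. Put \(F_c=F(r_1,\dots,r_n)\in\T_0\).

On \(\mathcal W(x_1,\dots,x_n)\) the operator \(r_j\) is the scalar
\(\theta_{x_j}/\theta_{x_1}\). If the sequence is not bad, then
\((n\gamma)^{-1}\sum_jr_j\) is within \(1/N\) of \(\theta_{x_1}^{-1}\). Distinct
\(N\)-th roots of unity are at distance at least \(4/N\). So
\(F_c=\theta_{x_1}^{-1}\) and \(t_cF_c=1\) on this summand. This bounds the rank of
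\(t_cF_c-1\) on \(\mathcal W\), and hence on \(\V_n^\natural\).
\end{proof}

\begin{proposition}\label{prop:span}
The distance from \(\lambda^{-n}\ell^n\) to the subspace \(U(\C)\) tends to zero as
\(n\to\infty\).
\end{proposition}

\begin{proof}
Put
\[
u=\prod_{i=1}^nt_{a_i}F_{a_i}t_{b_i}F_{b_i}\in\T_1 .
\]
All the factors preserve \(\V_n^\natural\). Since
\(\rank(vv'-1)\leq\rank(v-1)+\rank(v'-1)\), the rank of \(u-1\) on \(\V_n^\natural\)
is at most \(\epsilon_n\lambda^n\), where \(\epsilon_n=2nKe^{-\kappa n}\to0\).

The remaining eigenvalues of \(u\) could be large, so we remove them. Choose a
polynomial \(p\) with \(p(1)=1\) that vanishes at all other eigenvalues of \(u^6\).
Put \(u'=u\,p(u^6)\). As \(u^6\in\T_0\), we still have \(u'\in\T_1\). Every
eigenvalue of \(u'\) is zero or a sixth root of unity, and \(u'\) fixes every vector
fixed by \(u\). Hence, for each \(z\in I\),
\[
\bigl|\operatorname{tr}(u'|_{\V_n^\natural(z)})-\dim\V_n^\natural(z)\bigr|
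\leq2\epsilon_n\lambda^n .
\]
By (a), each coefficient of \(\Tr u'-\ell^n\) has absolute value at most
\(2\epsilon_n\lambda^n\). By \eqref{eq:traces}, \(\Tr u'\in U(\C)\).
\end{proof}

\subsection{Passing to the Kirby color}

\begin{proof}[Proof of Theorem~\ref{thm:kirby}]
Let \(\E\subset\C_\ad\) be generated by the summands of \(\ell^2\). By (c),
\(e\ell^{2m}\) is a positive multiple of \(e\Lambda^{2m}\). Every simple object of
\(\C_\ad\) occurs in some \(\Lambda^{2m}\), so it has the form \(gx\) with
\(x\in\Irr\E\).

Put \(R=\sum_{x\in\Irr\E}\FPdim(x)\,x\). Then \(xR=\FPdim(x)R\) for \(x\in\E\). The
element \(\ell^2\) is self-dual, contains the unit and generates \(\E\). So
multiplication by \(\ell^2\) on \(K_0(\E)\) is a primitive nonnegative matrix, and
the Perron--Frobenius theorem gives
\[
\lambda^{-2n}\ell^{2n}\longrightarrow R/\FPdim\E .
\]
Apply Proposition~\ref{prop:span} to \(\C^{\boxtimes k}\), whose element \(\ell\) is
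\(\ell^{\otimes k}\). The subspace \(U(\C^{\boxtimes k})\) is closed, so it contains
\(R^{\otimes k}\). By Lemma~\ref{lem:powers}, \(R\in\X\).

If \(\C\) is pseudo-unitary, then \(R=\Omega_\E\) and the proof is complete. In
general, put
\[
J=\{z\in\Irr\E:\chi_z(x)=\FPdim(x)\text{ for all }x\in\Irr\E\}.
\]
We claim that
\begin{equation}\label{eq:J}
J\neq\emptyset .
\end{equation}
Indeed, \(b(g,o)=\chi_o(g)/d_g=1\) for \(g\in G\), so \(o\in\C_\ad\). Write \(o=gz\)
with \(z\in\Irr\E\). Since \(g\) centralizes \(\C_\ad\), the characters \(\chi_z\) and
\(\chi_o\) agree there, and \(z\in J\).

For \(z\in\Irr\E\), the relation \(xR=\FPdim(x)R\) shows that \(\chi_z(R)\) equals
\(\FPdim\E\) if \(z\in J\) and is zero otherwise. Thus
\(R*R=\FPdim\E\cdot\sum_{z\in J}\FPdim(z)\,z\). For \(x\in\Irr\E\), put
\(\upsilon_x=\FPdim(x)/d_x\). By the symmetry of \(S\),
\[
\chi_x(R*R)=\beta\,\upsilon_x,\qquad
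\beta=\FPdim\E\cdot\sum_{z\in J}\FPdim(z)\,d_z .
\]
For \(z,z'\in J\) we have \(\FPdim(z)d_{z'}=S_{zz'}=\FPdim(z')d_z\). So the numbers
\(d_z\), \(z\in J\), have one sign, and \(\beta\neq0\).

Put \(w_m=\sum_{x\in\Irr\E}d_x\upsilon_x^m\,x\). Then \(w_1=R\) and
\(w_m*(R*R)=\beta w_{m+1}\). By Lemma~\ref{lem:powers}, \(w_m\in\X\) for all
\(m\geq1\). Let \(Q\) be a homogeneous polynomial vanishing on \(\M\). The function
\(m\mapsto Q(w_m)\) is a linear combination of exponentials with nonzero bases. It
vanishes for all \(m\geq1\), hence also for \(m=0\). Therefore
\(\Omega_\E=w_0\in\X\).
\end{proof}

\section{The graph-link family}\label{sec:graph}

We keep the assumptions of Section~\ref{sec:torelli} and the subcategory \(\E\)
constructed there. Define
\[
A(x,y)=\frac{S_{xy}}{d_xd_y},\qquad x,y\in\Irr\E .
\]
The category \(\E\) may be degenerate, but its Kirby color still cuts a pair of
antiparallel strands.

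\begin{lemma}\label{lem:cut}
We have \(\C_\ad\cap\E'\subset\C_\pt\). For \(x\in\Irr\E\), the unit is the only
summand of \(x\otimes x^*\) in \(\E'\), and
\begin{equation}\label{eq:orth}
\sum_{y\in\Irr\E}d_y^2\,A(x,y)A(x^*,y)=\frac{\Dim\E}{d_x^2}.
\end{equation}
\end{lemma}

\begin{proof}
An object of \(\C_\ad\cap\E'\) centralizes both \(G\) and \(\E\). By
Theorem~\ref{thm:kirby} it centralizes \(\C_\ad\), so it lies in \(\C_\pt\). If the
fermion \(f\) occurred in \(x\otimes x^*\), then \(fx=x\), whereas
\(\theta_{fx}=-\theta_x\). Finally, \eqref{eq:kill} gives
\[
\sum_{y\in\Irr\E}S_{xy}S_{x^*y}
=\sum_{z\in I}[xx^*:z]\,d_z\,\chi_z(\Omega_\E)=\Dim\E .\qedhere
\]
\end{proof}

Let \(\Gamma\) be a simple graph, and give all its edges the sign \(+\). For each
vertex \(v\), add a new vertex \(v'\), joined to \(v\) by one positive and one
negative edge. Call the resulting signed graph \(\widetilde\Gamma\).

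We build a link \(L_\Gamma\) from an oriented \(0\)-framed unlink with a component
\(K_v\) for each vertex of \(\widetilde\Gamma\). For each edge \(\{u,v\}\), take a
small \(0\)-framed meridian of \(K_v\), oriented according to the sign of the edge.
Join it to \(K_u\) by an oriented band sum, and place a small \(0\)-framed circle
around the band. The bands are pairwise disjoint and are otherwise routed
arbitrarily. A diagram of \(L_\Gamma\) can be produced in polynomial time.

\begin{proposition}\label{prop:graph}
We have
\(\langle L_\Gamma(\Omega_\E)\rangle
=(\Dim\E)^{|E(\Gamma)|+3|V(\Gamma)|}\,Z_A(\Gamma)\).
\end{proposition}

\begin{proof}
Expand the Kirby colors on the vertex components, giving \(K_v\) the color
\(\sigma(v)\). Consider a band whose two sides have color \(x\). By \eqref{eq:kill}
and Lemma~\ref{lem:cut}, the circle around it acts as \(\Dim\E\) times the projection
of \(x\otimes x^*\) onto the unit. So it cuts the band and contributes the factor
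\(\Dim\E/d_x\).

After all bands have been cut, their halves retract. What remains is the original
unlink with one meridian for each edge. A meridian of color \(x\) around a component
of color \(y\) contributes \(S_{xy}/d_y\) or \(S_{x^*y}/d_y\), according to its sign.
Thus a positive edge contributes \(\Dim\E\cdot A(x,y)\), and a negative edge
contributes \(\Dim\E\cdot A(x^*,y)\). Each vertex contributes \(d_{\sigma(v)}^2\):
one factor comes from the Kirby color and one from the unknot.

By \eqref{eq:orth}, summing over the color of \(v'\) replaces the weight
\(d_{\sigma(v)}^2\) by \(\Dim\E\). Since \(\widetilde\Gamma\) has
\(|E(\Gamma)|+2|V(\Gamma)|\) edges, the formula follows.
\end{proof}

\begin{lemma}\label{lem:entries}
If \(\E\) is not pointed, then some entry of \(A\) is not a root of unity.
\end{lemma}

\begin{proof}
Suppose that all entries have absolute value \(1\). Since
\(A(x^*,y)=\overline{A(x,y)}\), equation \eqref{eq:orth} gives \(d_x^2=1\) for all
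\(x\in\Irr\E\). Choose \(z\in J\), using \eqref{eq:J}. Then
\(A(x,z)=\FPdim(x)/d_x\), so \(\FPdim(x)=1\) for all \(x\in\Irr\E\). Thus \(\E\) is
pointed.
\end{proof}

\section{The Reshetikhin--Turaev dichotomy}\label{sec:rt}

\begin{proof}[Proof of Theorem~\ref{thm:rt}]
Part (1) is Theorem~\ref{thm:easy}. Let \(\C\) be regular and not solvable. By
Lemma~\ref{lem:invariance}, we may assume that \(\C\) is reduced and that \(d=1\) on
\(G\). By Lemma~\ref{lem:solvable}, \(\C_\ad\) is not pointed. Hence the subcategory
\(\E\) of Theorem~\ref{thm:kirby} is not pointed.

The row of \(A\) indexed by the unit consists of ones. By Lemma~\ref{lem:entries} and
Theorem~\ref{thm:cg}, computing \(Z_A\) is \(\#\mathrm P\)-hard.
Proposition~\ref{prop:graph} reduces this problem to the evaluation of links colored
by \(\Omega_\E\). Since \(\Omega_\E\in\X\), Proposition~\ref{prop:interpolation}
reduces that evaluation to \(\RTHS(\C)\).

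Suppose now that \(\tau_\C\) takes finitely many values on homology spheres. These
values are closed under multiplication, so each is zero or a root of unity. Choose
\(N\geq1\) such that \(\alpha^N=1\) and \(\tau_\C^N\) takes values in \(\{0,1\}\).
Let \(Q_0(y)\) and \(Q_1(y)\) be the evaluations of the \(0\)-framed two-component
unlink and Hopf link, with both components colored \(y\). If \(P\) is a pattern with
\(m\) components, then \eqref{eq:tau} and \eqref{eq:satellite} show that
\(Q_0(y(P))^N\) and \(Q_1(y(P))^N\) lie in \(\{0,\Delta_+^{2mN}\}\). So the
homogeneous polynomial \(Q_0Q_1(Q_0^N-Q_1^N)\) vanishes on \(\M\), and hence at
\(\Omega_\E\). But \eqref{eq:kill} gives
\[
Q_0(\Omega_\E)=(\Dim\E)^2,\qquad
Q_1(\Omega_\E)=\Dim\E\cdot\Dim(\E\cap\E').
\]
These numbers are positive. They are different, because \(\E\cap\E'\) is pointed by
Lemma~\ref{lem:cut} and \(\E\) is not. This is a contradiction.
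\end{proof}

When there are no nontrivial invertible objects, the reduction applies to all
3-manifolds and not only to the links \(L_\Gamma\).

\begin{corollary}
Let \(\C\) be a modular category whose only invertible object is the unit. Then the
evaluation of \(Z_\C\) on arbitrary surgery diagrams reduces in polynomial time to
\(\RTHS(\C)\).
\end{corollary}

\begin{proof}
Here \(\C\) is reduced and \(\E=\C_\ad=\C\). Thus \(\Omega_\C\in\X\) by
Theorem~\ref{thm:kirby}, and Proposition~\ref{prop:interpolation} computes
\(\langle L(\Omega_\C)\rangle\) for every framed link \(L\).
\end{proof}

\section{The Turaev--Viro dichotomy}\label{sec:tv}

Let \(\A\) be a spherical fusion category. Its center \(\Z(\A)\) is modular, with
\(\Delta_\pm=\Dim\A\). With the choice \(D=\Dim\A\), one has
\[
|M|_\A=Z_{\Z(\A)}(M)
\]
for every closed oriented 3-manifold \cite[Theorems~5.4 and~17.1]{TV}. Passing to
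the center squares both \(\Dim\) and \(\FPdim\). So if \(\A\) is pseudo-unitary, then
\(\Z(\A)\) is pseudo-unitary and hence regular.

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
The category \(\A\) is a quotient of its center. So \(\A\) is solvable exactly when
\(\Z(\A)\) is. In the solvable case, Theorem~\ref{thm:rt} with \(\alpha=1\) gives
\(|M|_\A=1/\Dim\A\).

In the non-solvable case, Theorem~\ref{thm:rt} gives infinitely many values and shows
that \(\RTHS(\Z(\A))\) is \(\#\mathrm P\)-hard. A surgery diagram with unary framings
can be converted in polynomial time into a triangulation of the same manifold; see
\cite[Lemma~2.1]{Cha} and \cite[Section~4.3]{Galindo}. This reduces
\(\RTHS(\Z(\A))\) to \(\TVHS(\A)\).
\end{proof}

\begin{corollary}
Let \(H\) be a finite group and let \(\omega\in Z^3(H;\mathbb C^\times)\). If \(H\) is
not solvable, then the Dijkgraaf--Witten invariant of \((H,\omega)\) is
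\(\#\mathrm P\)-hard on triangulated homology spheres. In particular, counting the
homomorphisms \(\pi_1(M)\to H\) is \(\#\mathrm P\)-complete on homology spheres if
\(H\) is not solvable, while the count is always \(1\) if \(H\) is solvable.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tv} to the pseudo-unitary category \(\Vec_H^\omega\), which is
solvable exactly when \(H\) is. For trivial \(\omega\) the invariant equals
\(|\Hom(\pi_1(M),H)|/|H|\), and the counting problem lies in \(\#\mathrm P\).
\end{proof}

Completeness here refers to Turing reductions. For non-abelian simple \(H\), the
reduction in \cite{KS} is stronger, since it is almost parsimonious.

\end{document}
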